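# Higher-order asymptotic expansion of a Hurst index estimator for a stochastic differential equation driven by fBm with arbitrary Hurst index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the estimator of the Hurst index $H$ built from second-order quadratic variations of a one-dimensional fractional SDE. For $H>1/2$, Yamagishi expanded its distribution with error $o(n^{-1/2})$ in weighted total variation. We prove an expansion in the same norm for every $H\in(0,1)$, under weaker assumptions. The error is $O(n^{-\kappa+\epsilon})$, where $\kappa=\min\{2H,H+\frac12,2-H\}$. For $H>1/2$ this determines the distribution up to $o(n^{-1})$. The formula contains an explicit random bias of order $n^{1/2-2H}$. This bias gives the exact error of the earlier expansion for $1/2<H<3/4$, enters the limit law at $H=1/4$, and dominates the fluctuations for $H<1/4$.

**Keywords:** fractional Brownian motion, stochastic differential equation, Hurst index, second-order difference, asymptotic expansion, mixed normal distribution, Malliavin calculus, decoupling.

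## 1 Introduction

Let $B$ be a fractional Brownian motion (fBm) with Hurst index $H\in(0,1)$, and let $X$ solve
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad X_0=x_0\in\mathbb R,\quad t\in[0,1].\tag{1.1}$$
The solution is that of Doss [Dos77] and Sussmann [Sus78], obtained by extending the solution map continuously from smooth to continuous driving paths. It is the Young solution if $H>1/2$ and the Stratonovich solution if $H=1/2$. Put
$$\Delta^{(2)}_{n,j}X=X_{(j+1)/n}-2X_{j/n}+X_{(j-1)/n},\qquad \mathbf V^{(2)}_n=\sum_{j=1}^{n-1}(\Delta^{(2)}_{n,j}X)^2 .$$
We study the estimator and its rescaled error
$$\hat H_n=0\vee\Big(\frac12+\frac1{2\log2}\log\frac{\mathbf V^{(2)}_n}{\mathbf V^{(2)}_{2n}}\Big)\wedge1,\qquad Z_n=2\log2\,\sqrt n\,(\hat H_n-H).\tag{1.2}$$
If the logarithm is undefined, we set $\hat H_n=0$.

For fBm itself the estimator goes back to Istas and Lang [IL97], and its first-order expansion is in [MYY23]. For (1.1) with $H>1/2$, almost sure rates were obtained in [KM12, KSR17]. The closest work is Yamagishi [Yam24a]. For $H>1/2$ and bounded smooth coefficients, it approximates the law of $Z_n$ by a density $q_0+n^{-1/2}q_1$, where $q_0$ is a normal mixture, with error $o(n^{-1/2})$.

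We improve that theorem in three ways.

- **Order.** For $H>1/2$ we find the next two terms, of orders $n^{1/2-2H}$ and $n^{-1}$, and bound the remainder by a smaller power of $n$.
- **Range.** The expansion holds for all $H\in(0,1)$. When $H<1/4$ it applies after subtraction of a random bias, which we compute to the required order.
- **Assumptions.** The drift may grow linearly, and no nondegeneracy of the asymptotic variance is assumed.

We know of no earlier distributional expansion for this problem with nonconstant $\sigma$ that covers $H<1/2$ or goes beyond the order $n^{-1/2}$.

The proof in [Yam24a] combines the first-order expansion of Skorohod integrals of Nualart and Yoshida [NY19] with order estimates based on weighted graphs. Here we show instead that, once the bias is removed, the second differences of $B$ can be replaced by those of an independent copy. The problem then reduces to a conditional expansion of Gaussian quadratic forms.

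Section 2 states the results, and Section 3 contains preliminaries. The order estimates are developed in Section 4 and used in Section 5 to prove the expansion. Technical lemmas are proved in Section 6.

We close with related work and the sources of our tools.

Mixed normal limits for second-order variations of (1.1) with $H>1/2$ appear in [LL07], and central limit theorems for additive noise in [GIST19]. First-order expansions of other variations, again for $H>1/2$, are in [YY22, Yam24b]. Expansions of any order for Wiener functionals with a normal limit are in [TY23].

The change of behaviour at $H=1/4$ is known at the level of limit theorems for first-order differences. See [Nou08, NR09] for weighted variations of fBm and [LW23] for processes controlled by fBm.

The use of multiple Skorohod integrals for weighted variations follows [NN10], and Gaussian interpolation was applied to mixed normal limits in [NNP16]. Our moment bounds adapt the greedy partition of [CLL13]. The final passage to total variation is an argument of a known type; compare [BCP20, Rás24].

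### 1.1 Notations

- We write $a=\sigma^2$, $a_t=a(X_t)$ and $\int f=\int_0^1f(X_t)\,dt$.
- $\mathcal P$ is the set of smooth functions on $\mathbb R$ whose derivatives of all orders $k\ge0$ grow at most polynomially. The operators $L=\sigma\,\partial_x$ and $L_0=b\,\partial_x$ act on $\mathcal P$.
- $\|\cdot\|_{k,p}$ is the Malliavin–Sobolev norm. As in [Yam24a], $F=O_M(r)$ means $\|F\|_{k,p}\le C_{k,p}r$ for all $k,p$. A hat, as in $\hat O$ or $\hat O_M$, allows an extra factor $n^\epsilon$ for every $\epsilon>0$.
- All estimates are uniform in auxiliary indices and parameters. The sign $\lesssim$ denotes inequality up to a constant.
- A sequence of events is *rare* if its probabilities are $O(n^{-l})$ for every $l$.
- For a signed measure or a density $\nu$, $\|\nu\|_{(\gamma)}$ is the supremum of $|\nu(f)|$ over measurable $f$ with $|f(z)|\le(1+|z|)^\gamma$.
- $\phi(z;\mu,v)$ is the normal density with mean $\mu$ and variance $v$.

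## 2 Main results and strategy

Define
$$\sigma_1=\sigma,\qquad \sigma_{k+1}=L\sigma_k,\qquad c_k=\frac{(-1)^{k-1}(4-2^{2kH})}{2^{k-1}k!},\qquad V=c_1\int a .$$

**Assumption 2.1.** (i) $\sigma\in C_b^\infty(\mathbb R)$, and $b$ is smooth with $b'\in C_b^\infty(\mathbb R)$. (ii) $V^{-1}\in L^p$ for all $p<\infty$.

This is implied by the assumptions of [Yam24a]. Condition (ii) holds whenever $\sigma(x_0)\ne0$ (Remark 6.1).

**The bias.** Define random variables $\mathfrak m_k$ by the identity of formal power series
$$\log\Big(1+\sum_{k\ge1}x^k\,\frac{c_{k+1}}{V}\int\sigma_{k+1}^2\Big)=\sum_{k\ge1}\mathfrak m_kx^k .$$
With $K=\lceil1/(4H)\rceil$, set
$$\mu_n=\sum_{k=1}^K(1-2^{-2kH})\,\mathfrak m_k\,n^{\frac12-2kH}.\tag{2.1}$$
The leading term is $\mathfrak m\,n^{1/2-2H}$, where
$$\mathfrak m=\frac{(1-2^{-2H})(2^{4H-2}-1)}{4-2^{2H}}\;\frac{\int(\sigma\sigma')^2}{\int\sigma^2}.$$
It is the only term when $H\ge1/4$.

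**The constants.** Let $\mathbb J=\{1,2\}\times\mathbb Z$. For $\alpha=(i,j)\in\mathbb J$ put $\xi_\alpha=(in)^H\Delta^{(2)}_{in,j}B$, using a two-sided fBm if necessary. The covariance $\rho_{\alpha\beta}=E[\xi_\alpha\xi_\beta]$ does not depend on $n$. Explicitly, $\rho_{(i,j),(i,j+k)}=\rho(k)$ and $\rho_{(1,j),(2,2j+k)}=\check\rho(k)$, where
$$\rho(k)=-\frac12\sum_{l=-2}^2(-1)^l\binom4{l+2}|k+l|^{2H},\qquad \check\rho(k)=2^{-H}\big(\rho(k-1)+2\rho(k)+\rho(k+1)\big).$$
Let $\iota_\alpha=(1,0)$ if $i=1$, and $\iota_\alpha=(0,\frac12)$ if $i=2$. For $y\in\mathbb R^2$ and $r=2,3,4$, with $\alpha_{r+1}=\alpha_1$, define
$$Q_r(y)=2^{r-1}(r-1)!\sum_{\alpha_1\in\{(1,0),(2,0),(2,1)\}}\ \sum_{\alpha_2,\dots,\alpha_r\in\mathbb J}\ \prod_{k=1}^r(y\cdot\iota_{\alpha_k})\,\rho_{\alpha_k\alpha_{k+1}},$$
$$R(y)=-\Big(2y_1^2+\frac{y_2^2}2\Big)\sum_{k\in\mathbb Z}(1+|k|)\rho(k)^2-2y_1y_2\sum_{k\in\mathbb Z}\big(1+\lfloor|k|/2\rfloor\big)\check\rho(k)^2 .$$
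These series converge absolutely because $\rho(k)=O(|k|^{2H-4})$. With $\hat c=\sum_k\rho(k)^2$ and $\check c=\sum_k\check\rho(k)^2$, we have $Q_2(y)=2\hat cy_1^2+\hat cy_2^2+2\check cy_1y_2$.

**The random symbols.** Put $\mathbf b=\frac{c_1}2(a_0+a_1)(1,\frac12)$ and
$$\Gamma_0(y)=\frac{Q_2(y)\int a^2}{2V^2},\qquad \Gamma_1(y)=\frac{Q_3(y)\int a^3}{6V^3}-\frac{\mathbf b\cdot y}V,\qquad \Gamma_2(y)=\frac{Q_4(y)\int a^4}{24V^4}+\frac{R(y)(a_0^2+a_1^2)}{4V^2}.$$
The asymptotic variance is $G=2\Gamma_0(1,-1)$. By the Cauchy–Schwarz inequality and Lemma 6.3,
$$G\ge g_0:=Q_2(1,-1)/c_1^2>0.\tag{2.2}$$
Let $\pi_k(x)=(-1)^{k-1}(x_1^k-x_2^k)/k$. The random polynomials $\mathfrak S_1,\mathfrak S_2$ are defined by the following expansion in a formal variable $r$:
$$e^{\tau(r\pi_2+r^2\pi_3)(\partial_y)}\,e^{(\Gamma_0+r\Gamma_1+r^2\Gamma_2)(y)}\Big|_{y=(\tau,-\tau)}=e^{G\tau^2/2}\big(1+r\mathfrak S_1(\tau)+r^2\mathfrak S_2(\tau)+\cdots\big).\tag{2.3}$$
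Their coefficients do not depend on $n$. For example,
$$\mathfrak S_1(\tau)=\Gamma_1(\tau,-\tau)-\frac{\hat c\int a^2}{2V^2}(\tau+G\tau^3).$$
For a random variable $\nu$ set
$$p_n^{\nu}(z)=E\Big[\big(1+n^{-1/2}\mathfrak S_1(-\partial_z)+n^{-1}\mathfrak S_2(-\partial_z)\big)\phi(z;\nu,G)\Big].$$

**Theorem 1.** *Let $H\in(0,1)$ and suppose that Assumption 2.1 holds. Put*
$$\kappa=\min\{2H,\ H+\tfrac12,\ 2-H\}.$$
*Then the following hold for all $\gamma\ge0$ and $\epsilon>0$.*

*(a) $\big\|\mathcal L(Z_n-\mu_n)-p_n^0\big\|_{(\gamma)}=O(n^{-\kappa+\epsilon})$.*

*(b) If $H\ge1/4$, then $\big\|\mathcal L(Z_n)-p_n^{\mu_n}\big\|_{(\gamma)}=O(n^{-\kappa+\epsilon})$.*

Note that $\kappa>1/2$ for $H>1/4$, and $\kappa>1$ for $H>1/2$. We do not claim that $\kappa$ is optimal.

With $\mathfrak S_0=1$, define
$$q_k(z)=E[\mathfrak S_k(-\partial_z)\phi(z;0,G)],\qquad q_*(z)=-\partial_zE[\mathfrak m\,\phi(z;0,G)].$$
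Then $q_0+n^{-1/2}q_1$ is the density $p_n^Z$ of [Yam24a].

**Corollary 2.** *Suppose that Assumption 2.1 holds.*

*(i) If $H>1/2$, then*
$$\big\|\mathcal L(Z_n)-\big(q_0+n^{-1/2}q_1+n^{1/2-2H}q_*+n^{-1}q_2\big)\big\|_{(\gamma)}=\hat O(n^{-\kappa})=o(n^{-1}).$$

*(ii) If $1/4<H<3/4$, then*
$$n^{2H-1/2}\,\big\|\mathcal L(Z_n)-(q_0+n^{-1/2}q_1)\big\|_{(\gamma)}\to\|q_*\|_{(\gamma)}.$$
*The limit is positive if $H\ne1/2$ and $\sigma\sigma'(x_0)\ne0$.*

*(iii) If $H=1/4$, then $\|\mathcal L(Z_n)-E[\phi(\cdot\,;\mathfrak m,G)]\|_{(\gamma)}=\hat O(n^{-1/2})$.*

*(iv) If $H<1/4$, then $n^{2H}(\hat H_n-H)\to\mathfrak m/(2\log2)$ in every $L^p$.*

The proof has three stages.

1. We write each squared second difference as a sum of Skorohod integrals and a trace. The traces can be summed in closed form, and they produce $\mu_n$.
2. The Skorohod part is $M_n+N_n$, where $M_n$ is a double integral and $N_n=O_M(n^{-H})$. Although $N_n$ is larger than the error we allow, its effect on the law is only $\hat O(n^{-\kappa})$. This uses a time-reflection symmetry. We then rotate the noise in $M_n$ into an independent copy.
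3. We expand the conditional characteristic function and pass to total variation.

## 3 Preliminaries

### 3.1 Malliavin calculus

Let $\mathcal H$ be the Hilbert space of $B$. We write $D$, $\delta^q$ and $I_q$ for the derivative, the multiple Skorohod integral and the multiple Wiener integral. Tensors are symmetrized, and $\delta^0$ is the identity. Put $\partial_gF=\langle DF,g\rangle$.

We use the following standard facts [Nua06, NN10]. For $F,F'\in\mathbb D^\infty$ and deterministic $g,g_k,e\in\mathcal H$,
$$E[F'\,\delta^q(F\,g_1\otimes\cdots\otimes g_q)]=E[F\,\partial_{g_1}\cdots\partial_{g_q}F'],\tag{3.1}$$
$$F\,I_q(g_1\otimes\cdots\otimes g_q)=\sum_{S\subset\{1,\dots,q\}}\delta^{|S|}\Big(\Big(\prod_{k\notin S}\partial_{g_k}\Big)F\ \bigotimes_{k\in S}g_k\Big),\tag{3.2}$$
$$\partial_g\delta^q(Fe^{\otimes q})=\delta^q(\partial_gF\,e^{\otimes q})+q\langle g,e\rangle\,\delta^{q-1}(Fe^{\otimes(q-1)}).\tag{3.3}$$
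Meyer's inequality states that $\|\delta^q(u)\|_{k,p}\lesssim\|u\|_{k+q,p}$ for $p>1$.

We write $F=O_R(r)$ if $F$ is a Fréchet smooth function of $B\in C_0[0,1]$ and, for every $k\ge0$, the operator norm of $\nabla^kF(B)$ is $O(r)$ in every $L^p$. Such an $F$ belongs to $\mathbb D^\infty$ [Sug85]. If $B^1,\dots,B^k$ are independent copies of $B$, expanding them in an orthonormal basis gives
$$\|D^kF\|^2_{\mathcal H^{\otimes k}}=E\big[\nabla^kF(B)[B^1,\dots,B^k]^2\,\big|\,B\big].\tag{3.4}$$
Hence $F=O_R(r)$ implies $F=O_M(r)$.

For $g\in\mathcal H$ let $\bar g(t)=E[B_tB(g)]$. Then $\partial_gF=\nabla F[\bar g]=O_R(r\|\bar g\|_\infty)$.

### 3.2 Fractional Brownian motion

Let $\mathbb J_n=\{(i,j)\in\mathbb J:1\le j\le in-1\}$. For $\alpha=(i,j)\in\mathbb J_n$ we write
$$m=in,\qquad t_\alpha=j/m,\qquad \ell_\alpha=j\wedge(m-j),\qquad d_{\alpha\beta}=1+n|t_\alpha-t_\beta|.$$
For $s\in[0,1]$, the *even* and *odd kernels at $\alpha$* are defined by
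$$B(e_{\alpha,s})=m^H(B_{t_\alpha+s/m}-2B_{t_\alpha}+B_{t_\alpha-s/m}),\qquad B(o_{\alpha,s})=m^H(B_{t_\alpha+s/m}-B_{t_\alpha-s/m}).$$
We omit $s$ when $s=1$, so that $\xi_\alpha=B(e_\alpha)$. Put
$$\eta_n=n^{-(H\wedge(1-H))},\qquad w_\alpha=n^{-H}\big(n^{-1/2}\log n+\ell_\alpha^{2H-2}\big),\qquad w'_\alpha=n^{-H}\big(j^{2H-1}+n^{2H-1}\big).$$
The *size* $[g]$ of a kernel is $n^{-H}$ if $g$ is even and $\eta_n$ if $g$ is odd.

**Lemma 3.1.**

*(i) If $g,g'$ are kernels at $\alpha,\beta$ and $k$ of the two are even, then $|\langle g,g'\rangle|\lesssim d_{\alpha\beta}^{2H-2-k}$. Moreover $\langle e_{\alpha,s},o_{\alpha,s'}\rangle=0$.*

*(ii) Every kernel satisfies $\|\bar g\|_\infty\lesssim[g]$.*

*(iii) For $e=e_{\alpha,s}$ and $o=o_{\alpha,s}$,*
$$|\bar e(t_\alpha)+m^{-H}s^{2H}|+\|\bar e\|_{L^1}+|\bar e(1)|+\Big(\frac1n\sum_{\beta\in\mathbb J_n}\bar e(t_\beta)^2\Big)^{1/2}\lesssim w_\alpha,\qquad |\bar o(t_\alpha)|+\|\bar o\|_{L^1}\lesssim w'_\alpha .$$

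*Proof.* The inner product in (i) is a finite difference of order $2+k$ of $|x|^{2H}$, with bounded steps. Taylor's formula gives the bound. The orthogonality follows by reflection about $t_\alpha$.

Next, $\bar g(t)=\frac12m^{-H}(\psi(j)-\psi(j-mt))$, where
$$\psi(x)=\begin{cases}|x+s|^{2H}-2|x|^{2H}+|x-s|^{2H}=O((1+|x|)^{2H-2})&\text{if }g=e,\\ |x+s|^{2H}-|x-s|^{2H}=O((1+|x|)^{2H-1})&\text{if }g=o.\end{cases}$$
Parts (ii) and (iii) follow, since $n^{-1}\sum_{l\le2n}l^{4H-4}\lesssim n^{-1}\log n+n^{4H-4}$. ∎

Let $\bar w_n=n^{-1}\sum_\alpha w_\alpha$. Summation gives
$$\bar w_n=\hat O(n^{-H-1/2}+n^{H-2})=\hat O(n^{-1/2}\eta_n),\qquad n^{-1}\sum_\alpha w'_\alpha\lesssim n^{H-1}.$$
We will use repeatedly that each of the following is $\hat O(n^{-\kappa})$:
$$n^{-2H},\quad n^{-H-1/2},\quad n^{H-2},\quad n^{-3/2},\quad n^{-1}\eta_n,\quad n^{-H}\eta_n^2,\quad \bar w_n,\quad n^{1/2-H}\bar w_n.\tag{3.5}$$

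### 3.3 The solution

The next lemma is proved in Section 6.1.

**Lemma 3.2.** *Let $f\in\mathcal P$.*

*(i) $f(X_t)=O_R(1)$, and $\partial_gf(X_t)=\bar g(t)\,Lf(X_t)+O_R(\|\bar g\|_{L^1})$ for $g\in\mathcal H$.*

*(ii) Let $h\in(0,1]$, $|u|\le1$ and $t,t+uh\in[0,1]$. Put $\varepsilon=h^H$ and $\zeta_s=\varepsilon^{-1}(B_{t+sh}-B_t)$. For every $l\ge1$,*
$$\begin{aligned}f(X_{t+uh})={}&\sum_{k<l}\frac{(\varepsilon\zeta_u)^k}{k!}L^kf+hu\,L_0f+\frac{h^2u^2}2L_0^2f\\&+h\varepsilon\Big(u\zeta_u\,L_0Lf+\int_0^u\zeta_s\,ds\ (LL_0-L_0L)f\Big)+O_M(\varepsilon^l+h\varepsilon^2),\end{aligned}$$
*where the functions on the right are evaluated at $X_t$. In particular,*
$$f(X_t)-f(X_s)=O_M(|t-s|^H).\tag{3.6}$$

## 4 Order estimates

Let $\tilde B$ be an independent copy of $B$. We work on $\mathcal H\oplus\mathcal H$ and denote the kernels of $\tilde B$ by $\tilde e_{\alpha,s}$. Put
$$e^\theta_{\alpha,s}=\cos\theta\,e_{\alpha,s}+\sin\theta\,\tilde e_{\alpha,s}.$$
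These also count as even kernels. On functionals of $B$ alone, $\partial_{e^\theta_{\alpha,s}}=\cos\theta\,\partial_{e_{\alpha,s}}$.

### 4.1 Sums of Skorohod integrals

**Lemma 4.1.**

*(i) Let $q\ge1$, and let $(v_x)$ be a finite family in $(\mathcal H\oplus\mathcal H)^{\otimes q}$ with $\sup_x\sum_{x'}|\langle v_x,v_{x'}\rangle|\le\Lambda$. Then, for $p\ge2$,*
$$\Big\|\sum_x\delta^q(F_xv_x)\Big\|_{k,p}\lesssim\Lambda^{1/2}\Big(\sum_x\|F_x\|_{k+q,p}^2\Big)^{1/2}.$$

*(ii) Let $v_\alpha$ be a tensor product of $q\ge1$ kernels at $\alpha$, with parities not depending on $\alpha$, and let $F_\alpha=O_M(1)$. Then*
$$n^{-1/2}\sum_\alpha\delta^q(F_\alpha v_\alpha)=\hat O_M(1+n^{H-1/2}).$$
*If at least one of the kernels is even, the sum is $O_M(1)$.*

*(iii) If $F_{\alpha\beta},F'_{\alpha\beta}=O_R(1)$ and $|r_{\alpha\beta}|\lesssim d_{\alpha\beta}^{2H-4}$, then*
$$\sum_{\alpha,\beta}r_{\alpha\beta}F_{\alpha\beta}\,\delta(F'_{\alpha\beta}e^\theta_{\beta,s})=O_M(n^{1/2}+n^{1-H}).$$

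*Proof.* Schur's test gives $\|\sum_xD^lF_x\otimes v_x\|^2\le\Lambda\sum_x\|D^lF_x\|^2$. The inequalities of Meyer and Minkowski then give (i).

By Lemma 3.1(i), we may take $\Lambda=\hat O(1+n^{2H-1})$ in (ii), and $\Lambda=O(1)$ if a kernel is even.

For (iii), write $F\delta(F'e)=\delta(FF'e)+F'\partial_eF$. In the first part, sum over $\alpha$ and apply (ii). In the second, $\partial_eF=O_R(n^{-H})$ and $\sum|r_{\alpha\beta}|\lesssim n$. ∎

### 4.2 Traces

Fix $\alpha\in\mathbb J_n$. Put $\varepsilon=m^{-H}$ and $\zeta_u=\varepsilon^{-1}(B_{t_\alpha+u/m}-B_{t_\alpha})$. Thus $\zeta_u=B(k_u)$, where $k_{\pm s}=\frac12(e_{\alpha,s}\pm o_{\alpha,s})$.

Consider $T=f(X_{t_\alpha})P(\zeta_{u_1},\dots,\zeta_{u_l})$, with $f\in\mathcal P$ and $P$ a polynomial. Expand $P$ into multiple Wiener integrals and apply (3.2). The terms with $S\neq\emptyset$ form the *Skorohod part* of $T$. The remaining terms form its *trace*. The $q$-th chaos kernel of $P$ is $E[D^qP]/q!$, so
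$$\operatorname{Tr}T=P^\sharp(\partial_{k_{u_1}},\dots,\partial_{k_{u_l}})f(X_{t_\alpha}),\qquad P^\sharp(z)=E[P(\zeta_{u_1}+z_1,\dots,\zeta_{u_l}+z_l)].$$
We define $\operatorname{Tr}_0T$ by making in this formula the substitution
$$\partial_{e_{\alpha,s}}\to-\varepsilon s^{2H}L,\qquad \partial_{o_{\alpha,s}}\to0,\qquad\text{that is,}\qquad \partial_{k_u}\to-\tfrac12\varepsilon|u|^{2H}L.\tag{4.1}$$
Both operations extend by linearity to sums and to integrals in the $u$'s.

**Lemma 4.2.**

*(i) Let $g_1,\dots,g_q$ be among the $e_{\alpha,s}$ and $o_{\alpha,s}$. The substitution (4.1) changes $\partial_{g_1}\cdots\partial_{g_q}f(X_{t_\alpha})$ by*

- *$O_R(w_\alpha+w'_\alpha)$ in all cases;*
- *$O_R(w_\alpha+n^{-H}w'_\alpha)$ if some $g_k$ is even;*
- *$O_R(n^{-H}w_\alpha)$ if $q=2$ and both kernels are even.*

*(ii) As formal power series in $\varepsilon$,*
$$\operatorname{Tr}_0\big(e^{\varepsilon\zeta_uL}f_1\cdot e^{\varepsilon\zeta_{u'}L}f_2\big)=\sum_{k\ge0}\frac1{k!}\Big(-\frac{\varepsilon^2|u-u'|^{2H}}2\Big)^kL^kf_1\cdot L^kf_2.$$

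*Proof.* (i) By Lemmas 3.1(iii) and 3.2(i), substituting for a single derivative costs $O_R(w_\alpha)$ if the kernel is even and $O_R(w'_\alpha)$ if it is odd. Substitute for the derivatives one at a time, starting from the innermost. In each error term, every other kernel $g_k$ contributes a factor $[g_k]$.

(ii) Let $L_1$ and $L_2$ denote $L$ acting on the first and on the second factor. By the Leibniz rule, $L$ acts on the product as $L_1+L_2$. The left side is therefore obtained by applying
$$E\exp\Big(\varepsilon\zeta_uL_1+\varepsilon\zeta_{u'}L_2-\frac{\varepsilon^2}2\big(|u|^{2H}L_1+|u'|^{2H}L_2\big)(L_1+L_2)\Big).$$
Since $2E[\zeta_u\zeta_{u'}]=|u|^{2H}+|u'|^{2H}-|u-u'|^{2H}$, this operator equals $\exp(-\frac12\varepsilon^2|u-u'|^{2H}L_1L_2)$. ∎

### 4.3 Derivatives of the principal term

Put $A_\alpha=a_{t_\alpha}\iota_\alpha\in\mathbb R^2$ and
$$M_n^\theta=n^{-1/2}\sum_{\beta\in\mathbb J_n}\delta^2\big(A_\beta\,(e^\theta_\beta)^{\otimes2}\big),\qquad M_n=M_n^0.$$
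By Lemma 4.1, $M_n^\theta=O_M(1)$.

We call a random vector $U$ *slow* if its components are polynomials, with bounded degrees and coefficients, in $V^{-1}$ and finitely many fixed variables $f(X_1)$ and $\int f$ with $f\in\mathcal P$. Fix a slow $U$, and write $Y^\theta=(M_n^\theta,U)$ and $Y=Y^0$.

Differentiate $Y^\theta$ a bounded number of times along kernels at $\alpha$. By (3.3), each derivative either falls on the weight $A_\beta$ or is *contracted* with a factor $e_\beta^\theta$. Derivatives of $U$ count as falling on a weight. For each resulting term, let $\Pi$ be the product of the sizes of the kernels that fall on the weight.

**Lemma 4.3.**

*(i) A term with a contraction is $O_M(n^{-1/2}\Pi)$.*

*(ii) A term without contraction is $O_M(\Pi)$. If one of the kernels is even, its size in $\Pi$ may be replaced by $w_\alpha$.*

*(iii) Let $\theta=0$. A term in which $e_\alpha$ and $o_{\alpha,s}$ are both contracted is $O_M\big(n^{-1/2}(n^{-H}+\ell_\alpha^{-2})\big)$.*

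*Proof.* (i) For every kernel $g$ we have $\sum_\beta|\langle g,e_\beta^\theta\rangle|\lesssim1$. Now use Lemma 3.1(ii).

(ii) For $M_n^\theta$ apply Lemma 4.1(i). If $e$ is even, Lemma 3.2(i) gives $\partial_eA_\beta=O_R(|\bar e(t_\beta)|+\|\bar e\|_{L^1})$. By Lemma 3.1(iii), the quadratic mean of these bounds over $\beta$ is $O(w_\alpha)$. The same lemmas show that $\partial_ef(X_1)$ and $\partial_e\int f$ are $O_R(w_\alpha)$. The chain rule then gives the claim for $U$.

(iii) The term is
$$2n^{-1/2}\sum_\beta\langle e_\beta,e_\alpha\rangle\langle e_\beta,o_{\alpha,s}\rangle A_\beta,$$
or a derivative of this expression along kernels. Kernels are bounded in $\mathcal H$, so it suffices to treat the displayed sum.

By (3.6), replacing $a_{t_\beta}$ by $a_{t_\alpha}$ costs $O_M(n^{-1/2-H})$, since $\sum_\beta d_{\alpha\beta}^{5H-7}\lesssim1$. Reflection about $t_\alpha$ preserves each of the grids $n^{-1}\mathbb Z$ and $(2n)^{-1}\mathbb Z$. It preserves $\langle e_\beta,e_\alpha\rangle$ and changes the sign of $\langle e_\beta,o_{\alpha,s}\rangle$. So all terms cancel except those whose mirror image lies outside $\mathbb J_n$. These satisfy $d_{\alpha\beta}\gtrsim\ell_\alpha$, and they contribute $O_M(n^{-1/2}\ell_\alpha^{4H-6})$. ∎

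**Lemma 4.4.** *Suppose that the derivatives of $\Psi$ up to order three are bounded by $(1+|x|)^C$. Let $g_\alpha=e_\alpha$ for all $\alpha$, or $g_\alpha=o_\alpha$ for all $\alpha$. Then*
$$\frac1n\sum_\alpha\|\partial_{e_\alpha}\partial_{o_{\alpha,s}}\Psi(Y)\|_2=\hat O(n^{-1/2}\eta_n),$$
$$\frac1n\sum_\alpha\|\partial_{e_\alpha}\partial^2_{g_\alpha}\Psi(Y)\|_2=\hat O\big(n^{-1}+n^{-1/2}\eta_n^2+\bar w_n\big).$$

*Proof.* We drop the indices. Lemma 4.3 gives the following bounds in every $L^p$, up to factors $n^\epsilon$.

| Quantity | Bound | Valid |
|---|---|---|
| $\partial_gY$ | $\eta_n$ | for each $\alpha$ |
| $\partial_g^2Y$ | $n^{-1/2}+\eta_n^2$ | for each $\alpha$ |
| $\partial_eY$ | $n^{-1/2}$ | on average over $\alpha$ |
| $\partial_e\partial_oY$ | $n^{-1/2}\eta_n$ | on average over $\alpha$ |
| $\partial_e\partial_g^2Y$ | $\bar w_n+n^{-1/2}\eta_n^2$ | on average over $\alpha$ |

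The first three rows are immediate. In the fourth, the terms with zero, one and two contractions give $\bar w_n$, $n^{-1/2}\eta_n$ and $n^{-1/2-H}$ respectively.

In the fifth row, zero and one contraction give $\bar w_n$ and $n^{-1/2}\eta_n^2$. With two contractions, either an even kernel falls on the weight or Lemma 4.3(iii) applies. Both cases give $n^{-1/2-H}\lesssim\bar w_n$.

Now apply the chain rule and Hölder's inequality. In each product, use one averaged bound and the pointwise bounds for the other factors. For $\partial_e^2Y\,\partial_eY$, use the second and third rows. ∎

## 5 Proof of asymptotic expansion of the Hurst estimator

### 5.1 Stochastic expansion

For $m=n,2n$ put
$$V_m=m^{2H-1}\mathbf V_m^{(2)},\qquad \lambda_m=\sum_{k=0}^Kc_{k+1}m^{-2kH}\sigma_{k+1}^2,\qquad \Lambda_m=\int\lambda_m .$$

**Proposition 5.1.** *We have*
$$S_n:=\sqrt n\,(V_n-\Lambda_n,\ V_{2n}-\Lambda_{2n})=M_n+N_n-n^{-1/2}\mathbf b+\hat O_M(n^{-\kappa}).$$
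*Here $N_n$ is a finite sum of terms of the following types, possibly integrated over $s\in[0,1]$, with $\mathbb R^2$-valued weights $F_\alpha=O_R(1)$:*
$$\begin{aligned}&\text{(I)}&&n^{-H-1/2}\sum_\alpha\delta(F_\alpha\,e_{\alpha,s}),\\&\text{(II)}&&n^{-H-1/2}\eta_n\sum_\alpha\delta^2(F_\alpha\,e_\alpha\otimes o_{\alpha,s}),\\&\text{(III)}&&n^{-H-1/2}\sum_\alpha\delta^3(F_\alpha\,e_\alpha\otimes g_\alpha\otimes g_\alpha),\qquad g=e\text{ or }g=o.\end{aligned}$$
*In particular, $N_n=O_M(n^{-H})$ and $S_n=O_M(1)$.*

*Proof.* **Step 1: localization.** For $\alpha=(i,j)$, $m=in$ and $\varepsilon=m^{-H}$, let
$$T_\alpha=\varepsilon^{-2}(\Delta^{(2)}_{m,j}X)^2-\int_{-1/2}^{1/2}\lambda_m(X_{t_\alpha+u/m})\,du.$$
After summation over $j$, the integrals cover $[0,1]$ except for two end intervals of length $1/(2m)$. By (3.6),
$$S_n=n^{-1/2}\sum_\alpha T_\alpha\iota_\alpha-n^{-1/2}\mathbf b+O_M(n^{-H-1/2}).$$
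The *contribution* of a part of $T_\alpha$ is its image under $n^{-1/2}\sum_\alpha(\cdot)\,\iota_\alpha$. We call the part negligible if its contribution is $\hat O_M(n^{-\kappa})$.

**Step 2: Taylor expansion.** All functions below are evaluated at $X_{t_\alpha}$. Define $T_\alpha^{(r)}$ by the formal series
$$\sum_{r\ge0}\varepsilon^rT_\alpha^{(r)}=\varepsilon^{-2}\Big(\big(e^{\varepsilon\zeta_1L}-2+e^{\varepsilon\zeta_{-1}L}\big)\mathrm{id}\Big)^2-\sum_{k=0}^Kc_{k+1}\varepsilon^{2k}\int_{-1/2}^{1/2}e^{\varepsilon\zeta_uL}(\sigma_{k+1}^2)\,du.\tag{5.1}$$
Apply Lemma 3.2(ii) with $h=1/m$ and $l=2K+3$. The term $huL_0f$ is odd in $u$, so it disappears from both parts of $T_\alpha$. We obtain
$$T_\alpha=\sum_{r=0}^{2K+1}\varepsilon^rT_\alpha^{(r)}+T'_\alpha+T''_\alpha+O_M(n^{-1-H}+\varepsilon^{2K+2}),\tag{5.2}$$
where
$$T'_\alpha=\frac{2\sigma\xi_\alpha}m\Big(b\sigma'B(o_\alpha)+(\sigma b'-b\sigma')\int_0^1B(o_{\alpha,s})\,ds\Big),\qquad T''_\alpha=2m^{H-2}\sigma bb'\,\xi_\alpha .$$
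The remainder in (5.2) is negligible, because $2KH\ge1/2$. The first two coefficients are
$$T_\alpha^{(0)}=a\,I_2(e_\alpha^{\otimes2}),\qquad T_\alpha^{(1)}=\sigma\sigma_2\Big(\frac12\xi_\alpha\big(\xi_\alpha^2+B(o_\alpha)^2\big)-2c_1\int_0^{1/2}B(e_{\alpha,s})\,ds\Big).$$
Since $e_\alpha\perp o_\alpha$, the only chaos kernels in $T_\alpha^{(1)}$ are $e_{\alpha,s}$, $e_\alpha^{\otimes3}$ and $e_\alpha\otimes o_\alpha^{\otimes2}$.

**Step 3: the traces.** For the filter $(\mathsf c_{-1},\mathsf c_0,\mathsf c_1)=(1,-2,1)$ and $k\ge1$, we have
$$\sum_{u,u'}\mathsf c_u\mathsf c_{u'}=0,\qquad \sum_{u,u'}\mathsf c_u\mathsf c_{u'}|u-u'|^{2kH}=-2(4-2^{2kH}).$$
By Lemma 4.2(ii), $\operatorname{Tr}_0$ maps the first term on the right of (5.1) to $\sum_{k\ge1}c_k\varepsilon^{2k-2}\sigma_k^2$. The same lemma with $f_2=1$ shows that it maps the subtracted sum to $\lambda_m$.

The operation $\operatorname{Tr}_0$ never lowers the degree in $\varepsilon$. Hence $\operatorname{Tr}_0\sum_{r\le2K+1}\varepsilon^rT_\alpha^{(r)}$ is a polynomial in $\varepsilon$, with coefficients in $\mathcal P$, that is divisible by $\varepsilon^{2K+2}$. It is negligible.

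Apply the three cases of Lemma 4.2(i) to $r\ge2$, $r=1$ and $r=0$ respectively. In each case
$$(\operatorname{Tr}-\operatorname{Tr}_0)\big(\varepsilon^rT_\alpha^{(r)}\big)=O_M(n^{-H}w_\alpha+n^{-2H}w'_\alpha).$$
The contribution is $O_M(n^{1/2-H}\bar w_n+n^{-H-1/2})$, which is negligible.

**Step 4: the Skorohod parts.** We use (3.2) and Lemma 4.1(ii).

For $r=0$ we get $M_n$ and a term of type (I).

For $r\ge2$ the contribution is $\hat O_M(n^{-2H}(1+n^{H-1/2}))$, which is negligible.

For $r=1$ there are four possibilities.

- If no derivative falls on the weight, the term is of type (I) or (III).
- If an even derivative falls on the weight, the bound is the same as for $r\ge2$.
- If exactly one derivative falls on the weight and it is odd, the term is of type (II).
- If exactly the two odd derivatives fall on the weight, an even kernel remains. The contribution is $O_M(n^{-H}\eta_n^2)$, which is negligible.

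**Step 5: the drift terms.** The term $T'_\alpha$ is made up of expressions
$$n^{-1}FI_2(e\otimes o)=n^{-1}\big\{\delta^2(F\,e\otimes o)+\delta(\partial_eF\,o)+\delta(\partial_oF\,e)+\partial_e\partial_oF\big\}.$$
The first summand gives a term of type (II), since $n^{-1}\le n^{-H}\eta_n$. The other three contribute $\hat O_M(n^{-1-H}+n^{-3/2})$, $O_M(n^{-1}\eta_n)$ and $O_M(n^{-H-1/2})$.

By Lemma 4.1(iii), $T''_\alpha$ contributes $O_M(n^{H-2}+n^{-3/2})$. All these bounds are covered by (3.5). ∎

Let $\operatorname{Log}\in C_b^\infty(\mathbb R)$ agree with $\log$ on $[\frac12,2]$. Put $\nu_n=0$ for part (a) of Theorem 1, and $\nu_n=\mu_n$ for part (b). In both cases $\nu_n$ is slow. Define
$$W_n=\sqrt n\,\big(\operatorname{Log}(V_n/V)-\operatorname{Log}(V_{2n}/V)\big)-\mu_n+\nu_n,\qquad \Pi_n=\pi_1+n^{-1/2}\pi_2+n^{-1}\pi_3 .$$

**Lemma 5.2.** *Outside a rare event, $W_n=Z_n-\mu_n+\nu_n$. Moreover,*
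$$W_n=\Pi_n\big(V^{-1}(M_n+N_n-n^{-1/2}\mathbf b)\big)+\nu_n+\hat O_M(n^{-\kappa}).\tag{5.3}$$

*Proof.* Write $V_m/V=1+x+x'$, where
$$x=\Lambda_m/V-1=O_M(n^{-2H}),\qquad x'=(V_m-\Lambda_m)/V=O_M(n^{-1/2}).$$
By Markov's inequality, outside a rare event both ratios $V_m/V$ are so close to $1$ that $\operatorname{Log}=\log$ and the truncation in (1.2) is inactive. This proves the first claim.

Taylor's formula with integral remainder gives
$$\operatorname{Log}(1+x+x')=\operatorname{Log}(1+x)+x'-\frac{x'^2}2+\frac{x'^3}3+O_M(n^{-2H-1/2}+n^{-2}),$$
$$\operatorname{Log}(1+x)=\sum_{k=1}^K\mathfrak m_km^{-2kH}+O_M(n^{-(2K+2)H}).$$
Take the difference between $m=n$ and $m=2n$, multiply by $\sqrt n$, and use Proposition 5.1. ∎

### 5.2 Decoupling

Let
$$\tilde M_n=M_n^{\pi/2}=n^{-1/2}\sum_\alpha A_\alpha(\tilde\xi_\alpha^2-c_1),$$
where the $\tilde\xi_\alpha$ are the normalized second differences of $\tilde B$.

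**Proposition 5.3.** *Let $U$ be slow and fix $C>0$. Uniformly over smooth $\Psi$ whose derivatives up to order four are bounded by $(1+|x|)^C$,*
$$E[\Psi(M_n+N_n,U)]=E[\Psi(\tilde M_n,U)]+\hat O(n^{-\kappa}).$$

*Proof.* We regard vectors of $\mathbb R^2$ as having zero $U$-components.

**Step 1: removal of $N_n$.** Since $N_n=O_M(n^{-H})$,
$$E[\Psi(M_n+N_n,U)]=E[\Psi(Y)]+E[\nabla\Psi(Y)\cdot N_n]+O(n^{-2H}).$$
We apply (3.1) to each term of $N_n$. By Lemma 4.4, applied to $\nabla\Psi$, a term of type (II) gives $\hat O(n^{-H}\eta_n^2)$. A term of type (III) gives
$$\hat O\big(n^{-H-1/2}+n^{-H}\eta_n^2+n^{1/2-H}\bar w_n\big).$$
A term of type (I) gives
$$n^{-H-1/2}\,E\Big[\nabla^2\Psi(Y)\Big(\sum_\alpha F_\alpha\otimes\partial_{e_{\alpha,s}}Y\Big)\Big].$$
By (3.3) and Lemma 4.3(ii),
$$\partial_{e_{\alpha,s}}Y=2n^{-1/2}\sum_\beta\langle e_{\alpha,s},e_\beta\rangle\,\delta(A_\beta e_\beta)+O_M(w_\alpha).$$
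By Lemma 4.1(iii), the sum over $\alpha$ is therefore $O_M(1+n^{1/2-H}+n\bar w_n)$. So type (I) gives $O(n^{-H-1/2}+n^{-2H}+n^{1/2-H}\bar w_n)$. All three bounds are covered by (3.5).

**Step 2: rotation.** Put $\dot e_\alpha=e_\alpha^{\theta+\pi/2}$. Then
$$\frac d{d\theta}M_n^\theta=2n^{-1/2}\sum_\alpha\delta^2(A_\alpha\,e_\alpha^\theta\otimes\dot e_\alpha),$$
and (3.1) gives
$$\frac d{d\theta}E[\Psi(Y^\theta)]=\frac2{\sqrt n}\sum_\alpha E\Big[\nabla^3\Psi(Y^\theta)\big(A_\alpha,\partial_{e^\theta_\alpha}Y^\theta,\partial_{\dot e_\alpha}Y^\theta\big)+\nabla^2\Psi(Y^\theta)\big(A_\alpha,\partial_{e^\theta_\alpha}\partial_{\dot e_\alpha}Y^\theta\big)\Big].$$
We have $\langle\dot e_\alpha,e^\theta_\beta\rangle=0$ for all $\alpha,\beta$. Thus $\dot e_\alpha$ is never contracted, and Lemma 4.3 yields
$$\partial_{\dot e_\alpha}Y^\theta=O_M(w_\alpha),\qquad \partial_{e^\theta_\alpha}Y^\theta=O_M(n^{-1/2}+n^{-H}),$$
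$$\partial_{e^\theta_\alpha}\partial_{\dot e_\alpha}Y^\theta=-\frac{2\sin\theta}{\sqrt n}\sum_\beta\rho_{\alpha\beta}\,\delta\big(\partial_{e_\alpha}A_\beta\,e_\beta^\theta\big)+O_M(n^{-H}w_\alpha).$$
The terms with $\nabla^3\Psi$ add up to $O(\bar w_n+n^{1/2-H}\bar w_n)$.

For the terms with $\nabla^2\Psi$, apply Lemma 4.1(iii) with $F'_{\alpha\beta}=n^H\partial_{e_\alpha}A_\beta=O_R(1)$. They add up to $O(n^{-H-1/2}+n^{-2H}+n^{1/2-H}\bar w_n)$.

Integration over $\theta\in[0,\pi/2]$ completes the proof. ∎

### 5.3 Expansion of the characteristic function

**Proposition 5.4.** *There is $C>0$ such that, uniformly in $\lambda\in\mathbb R$,*
$$\Big|E[e^{\mathrm i\lambda W_n}]-\int_{\mathbb R}e^{\mathrm i\lambda z}p_n^{\nu_n}(z)\,dz\Big|\le(1+|\lambda|)^C\,\hat O(n^{-\kappa}).$$

*Proof.* Put $r=n^{-1/2}$ and $x_n=V^{-1}(\tilde M_n-r\mathbf b)$. By (5.3) and Proposition 5.3 with $U=(V^{-1},\mathbf b,\nu_n)$, we may replace $W_n$ by $\Pi_n(x_n)+\nu_n$.

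Let $\mathsf C=(\rho_{\alpha\beta})_{\alpha,\beta\in\mathbb J_n}$, and for $y\in\mathbb R^2$ let
$$\mathsf Q(y)=\mathsf C^{1/2}\operatorname{diag}(r\,y\cdot A_\alpha)\,\mathsf C^{1/2}.$$
This symmetric matrix has dimension at most $3n$ and norm $O(r|y|)$. The conditional characteristic function of $\tilde M_n$ given $B$ is the exponential of
$$-\tfrac12\operatorname{tr}\log(1-2\mathrm i\mathsf Q(y))-\mathrm i\operatorname{tr}\mathsf Q(y).$$
The resolvent $(1-2\mathrm i\mathsf Q(y))^{-1}$ has norm at most one. Hence the derivatives of order $k\ge2$ of this function are $O(n^{1-k/2})$, uniformly in $y$. Its Taylor coefficients at $0$ are given by the conditional cumulants, which are expanded in Lemma 6.2.

Write $E[e^{\mathrm iy\cdot x_n}\mid B]=e^{\psi_n(y)}$. Let $\approx$ denote equality up to a remainder whose $y$-derivatives of each fixed order are bounded in every $L^p$ by $(1+|y|)^C\hat O(n^{-\kappa})$. Taylor expansion to order four and Lemma 6.2 give
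$$\Delta(y):=\psi_n(y)-\Gamma_0(\mathrm iy)\approx r\Gamma_1(\mathrm iy)+r^2\Gamma_2(\mathrm iy).$$
We also have
$$e^{\psi_n}=e^{\Gamma_0(\mathrm iy)}\Big(1+\Delta+\frac{\Delta^2}2\Big)+\frac{\Delta^3}2\int_0^1(1-s)^2e^{(1-s)\Gamma_0(\mathrm iy)+s\psi_n}\,ds,$$
and all the exponents have nonpositive real part. Since $\kappa<3/2$, it follows that
$$e^{\psi_n(y)}\approx\Big\{e^{\Gamma_0}\Big(1+r\Gamma_1+r^2\big(\Gamma_2+\tfrac12\Gamma_1^2\big)\Big)\Big\}(\mathrm iy).\tag{5.4}$$

Finally, with $\tau=\mathrm i\lambda$,
$$e^{\tau\Pi_n(x)}=e^{\tau(x_1-x_2)}\Big(1+r\tau\pi_2+r^2\big(\tau\pi_3+\tfrac12\tau^2\pi_2^2\big)\Big)(x)+O\big(r^3(1+|\lambda|)^3(1+|x|)^9\big).$$
Put $x=x_n$ and condition on $B$. Multiplication by $x_n$ then becomes $-\mathrm i\partial_y$, applied to (5.4) at $y=(\lambda,-\lambda)$. By (2.3), the result is
$$e^{G\tau^2/2}\big(1+r\mathfrak S_1(\tau)+r^2\mathfrak S_2(\tau)\big)$$
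up to an admissible error. Multiply by $e^{\tau\nu_n}$ and take expectations. ∎

### 5.4 Nondegeneracy

**Lemma 5.5.** *The event $\{\|DW_n\|^2<g_0\}$ is rare.*

*Proof.* Let $\delta_0=H\wedge\frac12$ and $v=(1,-1)$. Put
$$u_n=n^{-1/2}\sum_\alpha(v\cdot A_\alpha)\,\xi_\alpha e_\alpha,\qquad\text{so that}\qquad \|u_n\|^2=\frac1n\sum_{\alpha,\beta}(v\cdot A_\alpha)(v\cdot A_\beta)\rho_{\alpha\beta}\,\xi_\alpha\xi_\beta .$$
Write $\xi_\alpha\xi_\beta=\rho_{\alpha\beta}+I_2(e_\alpha\otimes e_\beta)$ and apply (3.2). The double Skorohod integrals add up to $O_M(n^{-1/2})$, by Lemma 4.1(i) for the family $(e_\alpha\otimes e_\beta)$. The terms with a differentiated weight add up to $O_M(n^{-H})$. Lemma 6.2 therefore gives
$$\|u_n/V\|^2=\tfrac12G+O_M(n^{-\delta_0}).$$

By (5.3), $W_n=V^{-1}v\cdot M_n+\nu_n+O_M(n^{-\delta_0})$. Differentiate the first two terms along $u_n$. Since $\delta(A_\beta e_\beta)=A_\beta\xi_\beta+O_M(n^{-H})$, the terms with a contraction give $2\|u_n\|^2/V+O_M(n^{-H})$. By Lemma 4.3(ii), the other terms give $O_M(n^{1/2}\bar w_n)$. Hence
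$$\langle DW_n,u_n/V\rangle=G+\hat O_M(n^{-\delta_0}).$$
By (2.2) and Markov's inequality, outside a rare event,
$$\|DW_n\|^2\ge\frac{\langle DW_n,u_n/V\rangle^2}{\|u_n/V\|^2}\ge G\ge g_0 .\qquad∎$$

### 5.5 Proofs of the main results

*Proof of Theorem 1.* Take a smooth function $\chi$ with values in $[0,1]$ that vanishes on $[0,g_0/2]$ and equals one on $[g_0,\infty)$. Put $\chi_n=\chi(\|DW_n\|^2)$.

We have $W_n=O_M(1)$. Repeated Malliavin integration by parts therefore shows that
$$E[\chi_nW_n^ke^{\mathrm i\lambda W_n}]=O((1+|\lambda|)^{-l})$$
for all $k,l$, uniformly in $n$. So the measure $E[\chi_n;W_n\in dz]$ has a density $f_n$, and $(f_n)$ is bounded in the Schwartz space. By (2.2), so is $(p_n^{\nu_n})$.

Put $\mathsf d_n=f_n-p_n^{\nu_n}$. By Proposition 5.4 and Lemma 5.5, its Fourier transform is bounded by $(1+|\lambda|)^C\hat O(n^{-\kappa})$.

Fix $\vartheta>0$. Use this bound for $|\lambda|\le n^\vartheta$ and the uniform Schwartz bounds for $|\lambda|>n^\vartheta$. As $\vartheta$ is arbitrary, Fourier inversion gives $\sup_z|\mathsf d_n(z)|=\hat O(n^{-\kappa})$. Splitting in the same way at $|z|=n^\vartheta$ gives $\|\mathsf d_n\|_{(\gamma)}=\hat O(n^{-\kappa})$.

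Outside a rare event, $\chi_n=1$ and $W_n=Z_n-\mu_n+\nu_n$. Both of these variables have $L^p$ norms $O(\sqrt n)$. By the Cauchy–Schwarz inequality, the rare event contributes $O(n^{-l})$ to the norm $\|\cdot\|_{(\gamma)}$, for every $l$. The two choices of $\nu_n$ give (a) and (b). ∎

*Proof of Corollary 2.* For $H>1/4$, Taylor expansion in the mean gives
$$p_n^{\mu_n}=q_0+n^{-1/2}q_1+n^{1/2-2H}q_*+n^{-1}q_2+O(n^{1-4H}+n^{-2H})$$
in the norm $\|\cdot\|_{(\gamma)}$. This proves (i) and the convergence in (ii).

Since $\int_{\mathbb R}zq_*(z)\,dz=E[\mathfrak m]$, we have $q_*\ne0$ when $H\ne1/2$ and $\sigma\sigma'(x_0)\ne0$.

For $H=1/4$ we have $\mu_n=\mathfrak m$ and $\kappa=1/2$, which gives (iii).

For (iv), Theorem 1(a) shows that $Z_n-\mu_n$ is bounded in every $L^p$, while $n^{2H-1/2}\mu_n\to\mathfrak m$ in every $L^p$. ∎

## 6 Technical lemmas

### 6.1 Estimates for the stochastic differential equation

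Let $\Phi(u,x)$ be the flow of the vector field $\sigma$, and put $\mathsf g(u,y)=b(\Phi(u,y))/\partial_y\Phi(u,y)$. For any base time $s$, the Doss–Sussmann representation reads
$$X_t=\Phi(B_t-B_s,y_t),\qquad \dot y_t=\mathsf g(B_t-B_s,y_t),\qquad y_s=X_s.\tag{6.1}$$
It shows that $X_t$ is a Fréchet smooth function of $(x_0,B)$. For $|u|\le2$, Assumption 2.1(i) gives the following.

- $\Phi(u,x)-x$ and all derivatives of $\Phi$ of positive order are bounded.
- $\partial_x\Phi$ is bounded away from zero.
- $\mathsf g$ and each of its derivatives are $O(1+|y|)$.

*Proof of Lemma 3.2(i).* Cut $[0,1]$ at the successive times at which $B$ has moved by $1$ from its value at the previous cut. Let $\mathsf N$ be the number of cells.

We first show that $E[e^{p\mathsf N}]<\infty$ for all $p$. Choose a ball of the $(H/2)$-Hölder norm with probability at least $1/2$. Borell's inequality [Bor75] implies that, with probability at least $1-e^{-r^2/2}$, we have $B=\omega+\bar g$ with $\omega$ in this ball and $\|g\|_{\mathcal H}\le r$.

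The increment of $\omega$ is at least $1/2$ in absolute value on only a bounded number of cells. On the remaining complete cells $I_1,\dots,I_k$, the increment of $\bar g$ is at least $1/2$ in absolute value. Writing $B(I)$ for the increment over $I$, we get
$$\frac k2\le r\Big(\sum_{l,l'}\big|E[B(I_l)B(I_{l'})]\big|\Big)^{1/2}.$$
If $H\ge1/2$, all increments are nonnegatively correlated, so the double sum is at most $1$. If $H<1/2$, the off-diagonal covariances are nonpositive and the sum of all covariances is nonnegative. The double sum is then at most $2\sum_l|I_l|^{2H}\le2k^{1-2H}$.

Hence $\mathsf N\lesssim(1+r)^q$, with $q=1/(1\wedge(H+\frac12))<2$. This proves the exponential integrability.

On a cell starting at $s$, (6.1) gives $1+|X_t|\le(1+|X_s|)e^{C(t-s)}+C$. Thus $\sup_t|X_t|\lesssim\mathsf N$.

Add the points $l/\mathsf N$ to the partition. There are now at most $2\mathsf N$ cells. On each of them, $\mathsf g$ and each of its derivatives have bounded absolute time integral along the solution. By the variational equations and Gronwall's lemma, every derivative of positive order of the one-cell map $(X_s,B)\mapsto X_t$ is bounded by a constant. Its derivative in $X_s$ is also bounded away from zero.

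Keep the partition fixed and compose these maps. Let $D_k(l)$ be one plus the largest norm of the derivatives of orders $1,\dots,k$ after $l$ cells, with $D_0=1$. The chain rule gives
$$D_k(l+1)\le C_k\big(D_k(l)+D_{k-1}(l)^k\big).$$
By induction, the $k$-th derivative of $X_t$ in $(x_0,B)$ is at most $e^{C_k\mathsf N}$. Also $J_t:=\partial X_t/\partial x_0\ge e^{-C\mathsf N}$. Therefore $f(X_t)$, $J_t$ and $J_t^{-1}$ are all $O_R(1)$.

For smooth paths and directions, variation of constants and an integration by parts give
$$\nabla X_t[\bar g]=\sigma(X_t)\bar g(t)+\int_0^tJ_tJ_s^{-1}(\sigma b'-b\sigma')(X_s)\,\bar g(s)\,ds.$$
This identity extends by continuity to continuous paths and directions. It proves the second assertion. ∎

*Proof of Lemma 3.2(ii).* Rescaling time in (6.1), we have $f(X_{t+uh})=\Xi(X_t,h,\varepsilon\zeta)$, where
$$\Xi(x,h,\omega)=f(\Phi(\omega_u,y_u)),\qquad \dot y_s=h\,\mathsf g(\omega_s,y_s),\qquad y_0=x.$$
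On the set $\{\|\omega\|_\infty\le1,\ h(1+|x|)\le1\}$, every derivative of $\Xi$ is bounded by a power of $1+|x|$, up to a constant. Let $\mathcal E$ be the remainder after the Taylor polynomial of degree $l'-1$ in $(h,\omega)$ at $(0,0)$. On this set,
$$\|\partial_x^k\nabla_\omega^{k'}\mathcal E\|\lesssim(1+|x|)^C(h+\|\omega\|_\infty)^{(l'-k')_+}.$$
Substitute $x=X_t$ and $\omega=\varepsilon\zeta$, and use (3.4). Each $\nabla_\omega$ is evaluated at the increment path of an independent copy of $B$, which has size $\varepsilon$ in every $L^p$. So on the corresponding event, $\mathcal E$ and its Malliavin derivatives are $O(\varepsilon^{l'})$ in every $L^p$.

The complementary event has probability $O(h^k)$ for all $k$, and $\mathcal E=O_R(1)$ by (i). Hence $\mathcal E=O_M(\varepsilon^{l'})$.

The same use of (3.4) shows that the Taylor term of degree $k$ in $h$ and $k'$ in $\omega$ is $O_M(h^k\varepsilon^{k'})$. For smooth $\omega$, these terms are found by iterating
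$$df(X)=Lf(X)\,d\omega+h\,L_0f(X)\,ds$$
and using $\int_0^us\,d\omega_s=u\omega_u-\int_0^u\omega_s\,ds$. The resulting formulas extend by continuity, and they give the displayed terms.

Since $h\le\varepsilon$, every other term is $O_M(\varepsilon^l+h\varepsilon^2)$. It remains to take $l'$ large. ∎

**Remark 6.1.** Suppose that $\sigma(x_0)\ne0$. By (6.1) there is $c>0$ such that, for small $t$, $\sup_{s\le t}|B_s|\le c$ implies $V\ge ct$. Hence the probability of $\{V<ct\}$ is $O(t^l)$ for every $l$, and Assumption 2.1(ii) holds.

### 6.2 Limits of the conditional cumulants

The $r$-th conditional cumulant of $y\cdot\tilde M_n$ given $B$ is
$$\mathsf k_r(y)=2^{r-1}(r-1)!\,n^{-r/2}\sum_{\alpha_1,\dots,\alpha_r\in\mathbb J_n}\ \prod_{k=1}^r(y\cdot A_{\alpha_k})\,\rho_{\alpha_k\alpha_{k+1}},\qquad r\ge2.$$

**Lemma 6.2.** *Coefficientwise in $y$,*
$$\mathsf k_2(y)=Q_2(y)\int a^2+\frac{R(y)(a_0^2+a_1^2)}{2n}+O_M(n^{-\kappa}),$$
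$$\mathsf k_r(y)=n^{1-r/2}\Big(Q_r(y)\int a^r+O_M(n^{-H})\Big),\qquad r=3,4.$$

*Proof.* Let $r=3$ or $4$. We have $d_{\alpha_1\alpha_k}\le\prod_{l<k}d_{\alpha_l\alpha_{l+1}}$ and $\sum_\beta d_{\alpha\beta}^{3H-4}\lesssim1$. Hence
$$\sum_{\alpha_2,\dots,\alpha_r\in\mathbb J}\ \max_kd_{\alpha_1\alpha_k}^H\ \prod_{l=1}^r|\rho_{\alpha_l\alpha_{l+1}}|\lesssim1.\tag{6.2}$$
By (3.6) and (6.2), replacing every $a_{t_{\alpha_k}}$ by $a_{\lfloor nt_{\alpha_1}\rfloor/n}$ changes $n^{r/2-1}\mathsf k_r$ by $O_M(n^{-H})$.

By (6.2) again, extending the sums over $\alpha_2,\dots,\alpha_r$ to $\mathbb J$ changes it by $O_M(n^{-1}\sum_\alpha\ell_\alpha^{-H})=O_M(n^{-H})$. What remains is $Q_r(y)$ times a Riemann sum of $a^r$, up to $O_M(n^{-1})$. Now (3.6) gives the second formula.

For $r=2$ we need a sharper estimate of Riemann sums. Lemma 3.2(ii) gives
$$\int_{-1/2}^{1/2}f(X_{t_\alpha+u/m})\,du-f(X_{t_\alpha})=m^{-H}Lf(X_{t_\alpha})\int_0^{1/2}B(e_{\alpha,s})\,ds+O_M(n^{-2H}).$$
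Sum over $j$ by Lemma 4.1(iii), and treat the two end intervals by (3.6). For $m=n,2n$ this yields
$$\sum_{j=1}^{m-1}f(X_{j/m})=m\int f-\frac{f(X_0)+f(X_1)}2+O_M(n^{1-\kappa}).\tag{6.3}$$
By subtraction, the sum over the odd multiples of $1/(2n)$ is $n\int f+O_M(n^{1-\kappa})$.

In $\mathsf k_2$, write
$$a_{t_\alpha}a_{t_\beta}=\tfrac12(a_{t_\alpha}^2+a_{t_\beta}^2)-\tfrac12(a_{t_\alpha}-a_{t_\beta})^2.$$
The last term contributes $O_M(n^{-2H})$, because $\sum_\beta d_{\alpha\beta}^{6H-8}\lesssim1$.

Group the remaining terms by their lag $k$. The lags $|k|>n/2$ contribute $O_M(n^{4H-7})$. For a smaller lag, the sum of $\frac12(a_{t_\alpha}^2+a_{t_\beta}^2)$ is the mean of two Riemann sums with some end terms missing. Each missing term equals $a_0^2$ or $a_1^2$ up to $O_M((|k|/n)^H)$. With $\mathsf e=\frac12(a_0^2+a_1^2)$, we find the following values.

- For the pairs $((i,j),(i,j+k))$, $|k|$ terms are missing at each end. The sum is $in\int a^2-(1+|k|)\mathsf e$.
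- For the pairs $((1,j),(2,2j+k))$ with $|k|=2l$, $l$ terms are missing at each end. The sum is $n\int a^2-(1+l)\mathsf e$.
- For these pairs with $|k|=2l+1$, $l$ terms are missing from the coarse sum and $l+1$ from the sum over odd multiples. The average of the sums for $k$ and $-k$ is again $n\int a^2-(1+l)\mathsf e$.

Each value holds up to $O_M(n^{1-\kappa}+|k|^{1+H}n^{-H})$. Multiply by $\rho(k)^2/n$ or $\check\rho(k)^2/n$ and sum over $k$. Since $\sum_k|k|^{1+H}\rho(k)^2<\infty$, the first formula follows. ∎

**Lemma 6.3.** *$Q_2(1,-1)=3\hat c-2\check c>0$ for every $H\in(0,1)$.*

*Proof.* Let $\varphi(x)=\sum_k\rho(k)e^{\mathrm ikx}$. This function is continuous, nonnegative and not identically zero. The sequence
$$2^{-H}\big(\xi_{(2,j-1)}+2\xi_{(2,j)}+\xi_{(2,j+1)}\big),\qquad j\in\mathbb Z,$$
has spectral density $\varphi_1(x)=2^{-2H}(2+2\cos x)^2\varphi(x)$. Its even-indexed subsequence is $(\xi_{(1,j)})_j$. So $\rho(k)$ is also the $2k$-th Fourier coefficient of $\varphi_1$.

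Let $\langle\cdot\rangle$ denote the mean over a period. Parseval's identity gives
$$\check c=\langle\varphi\varphi_1\rangle,\qquad \hat c=\langle\varphi^2\rangle=\tfrac14\big\langle(\varphi_1+\varphi_1(\cdot+\pi))^2\big\rangle\ge\tfrac12\langle\varphi_1^2\rangle .$$
Hence $3\hat c-2\check c\ge\langle(\varphi_1-\varphi)^2\rangle$. This is positive, because $2^{-2H}(2+2\cos x)^2=1$ at only finitely many points of a period. ∎
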